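# Dipolar scalar tides of hairy black holes in scalar-Gauss-Bonnet gravity with metric backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole (BH) with scalar hair acquires a scalar dipole moment in the field of a companion. In scalar-Gauss-Bonnet (sGB) gravity, the Love number measuring this response is known to linear order in the coupling $\alpha$. At that order the metric perturbation can be ignored, and the result vanishes in the shift-symmetric theory. Beyond it, the tidal field accelerates the charged BH, and scalar and metric perturbations mix. We reduce the coupled static problem to one gauge-invariant equation and match it to the worldline action, without expanding in the coupling or the charge. We then obtain the Love number through order $\alpha^3$ for an arbitrary coupling function $f$. Shift-symmetric BHs of mass $M$ have the nonzero, negative value $-131\alpha^2f'^2/(60M)$. For a dilatonic coupling, backreaction reverses the sign of the first correction to the known result. In a shift-symmetric binary, the two induced dipoles cancel at leading order for every mass ratio. The leading tidal term in the gravitational-wave phase then appears at third post-Newtonian order, and we give it in closed form.

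## I. Introduction

Gravitational waves (GWs) from BH binaries test gravity at curvatures that other experiments do not reach. Testing a specific extension of general relativity (GR) requires a model of the inspiral and the values of the coefficients that describe each body in that model.

In sGB gravity a scalar field couples to the Gauss-Bonnet (GB) invariant, and BHs carry scalar charge [2,3]. The resulting dipole radiation and post-Newtonian (PN) dynamics have been studied in [4–6]. The first finite-size effect is the dipole induced on one body by the scalar gradient of the other [7,8]. Its consequences are now known to high order: the conservative dynamics to relative 2PN order [9], the fluxes and waveforms [10,11], and scattering to third post-Minkowskian order [12]. All these results take the dipolar Love number $\lambda$ as an input.

For BHs, this input was computed by van Gemeren, Shiralilou and Hinderer [1]. They perturbed the scalar on a fixed Schwarzschild metric and found $\lambda=\frac76M\alpha f''$ at linear order in $\alpha$. This vanishes for linear $f$, in agreement with [13]. We know of no determination beyond linear order, so the leading tidal response in the shift-symmetric theory has been open.

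Two difficulties arise at the next order. First, a charged BH is static in a scalar gradient only if a gravitational gradient supports it, so the metric must be perturbed too. Creci, Hinderer and Steinhoff treated this problem for neutron stars without a GB term [14]. Second, nonlinear corrections to the applied field can have the same falloff as the response. The Wilson coefficient therefore cannot simply be read off from an asymptotic series [15,16].

In this work we resolve both difficulties. The main results are the matching formula (28), which holds at finite coupling, the Love number (36), and the tidal phase (41).

We use several established ideas. The lapse serves as a radial coordinate, as in Israel's theorem [17]. The matching uses dimensional continuation, following Kol and Smolkin [18], and the proportionality of the scalar to the gravitational potential in static Einstein-scalar solutions [19]. It is also known that dipolar perturbations in these theories contain a single degree of freedom [20,21].

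The paper is organized as follows. Section II sets up the theory. Sections III and IV give the binary dynamics and radiation in terms of $\lambda$. They are short derivations of a limit of the framework of [8–11], included to keep the phase calculation self-contained. Section V determines $\lambda$, Sec. VI discusses specific couplings, and Sec. VII concludes. We set $G=c=1$.

## II. Scalar-Gauss-Bonnet gravity

### A. Action

We use the normalization of [1,5],

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\left[\mathcal R-2(\nabla\varphi)^2+F(\varphi)\,\mathcal G\right],\qquad F=\alpha f(\varphi),\tag{1}
$$

where $\mathcal R$ is the Ricci scalar and $\mathcal G$ is the GB invariant. The asymptotic value of the scalar is $\varphi_0$, and $f_n=d^nf/d\varphi^n|_{\varphi_0}$.

### B. Hierarchy of scales

The BHs are nonspinning and follow a circular orbit much larger than either horizon. The tides are adiabatic and are treated to linear order. For a BH of mass $M$ we define

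$$
r_S=2M,\qquad \hat\alpha=\alpha/r_S^2,\qquad c_n=\hat\alpha f_n .\tag{2}
$$

### C. Skeletonized action

On the orbital scale, body $A$ is described by

$$
S_A=\int d\tau_A\left[-m_A(\varphi)+\tfrac12\lambda_A\,g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi\right].\tag{3}
$$

Its mass is $m_A=m_A(\varphi_0)$, and its sensitivity is $q_A=d\ln m_A/d\varphi|_{\varphi_0}$. Self-fields are treated in dimensional regularization.

Operators containing the acceleration, the Ricci tensor or $\Box\varphi$ are removed by field redefinitions. The only other operator with a coefficient of the same dimension as $\lambda$ is $(d\varphi/d\tau)^2$. It contributes neither to static configurations nor to circular orbits.

## III. Binary dynamics with dipolar tides

Let $m=m_A+m_B$, $X_{A,B}=m_{A,B}/m$, $\eta=X_AX_B$ and $\delta_m=X_A-X_B$. The separation is $\mathbf x_A-\mathbf x_B=r\mathbf n$, and $v=(m\omega)^{1/3}$ with $\omega$ the orbital frequency. We also define

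$$
\Lambda_A=\lambda_Aq_Bm_B,\quad \Lambda_B=\lambda_Bq_Am_A,\quad \Lambda_\pm=\tfrac12(\Lambda_A\pm\Lambda_B),\quad S_\pm=\tfrac12(q_A\pm q_B).\tag{4}
$$

In this section and the next we keep tidal terms of order $\lambda q^2$. We drop those with further factors of $q$ or $dq/d\varphi$. Terms with both a tidal and a GB vertex carry an extra factor $\alpha/r^2$ and lie beyond the PN order considered.

Evaluating (3) in the field of the companion adds $(\lambda_Aq_B^2m_B^2+\lambda_Bq_A^2m_A^2)/(2r^4)$ to the Lagrangian. Including the 1PN terms of GR in harmonic coordinates [22], circular orbits obey

$$
r=\frac m{v^2}\left[1-\left(1-\frac\eta3\right)v^2+\frac23\zeta v^6\right],\qquad
E=-\frac{\eta mv^2}2\left[1-\left(\frac34+\frac\eta{12}\right)v^2-\frac53\zeta v^6\right],\tag{5}
$$

where

$$
\eta m^4\zeta=S_+\Lambda_+-S_-\Lambda_-+\delta_m(S_-\Lambda_+-S_+\Lambda_-).\tag{6}
$$

The tidal terms in (5) agree with [1].

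## IV. Tidal effects in the fluxes and phase

### A. Scalar multipole moments

In harmonic coordinates, the scalar wave operator differs from the flat one only at relative 2PN order. At 1PN order the metric therefore enters only through the worldline factors

$$
\frac{d\tau_A}{dt}=1-\frac{v_A^2}2-\frac{m_B}r,\qquad g^{ij}(\mathbf x_A)=\left(1-\frac{2m_B}r\right)\delta^{ij}.
$$

For circular motion, $\mathbf x_A=X_Br\mathbf n$ and $\mathbf x_B=-X_Ar\mathbf n$. The field of $B$ is

$$
\varphi_B=-q_Bm_B\frac{d\tau_B}{dt}\left(|\mathbf x-\mathbf x_B|^{-1}+\tfrac12\partial_t^2|\mathbf x-\mathbf x_B|\right).
$$

At $A$ it satisfies $\partial_t\varphi_B=0$ and $\nabla\varphi_B=q_Bm_B(1-m_A/r)\mathbf n/r^2$.

To find the radiative dipole $\mathbf D$, we insert the regular wave $\varphi_{\rm rad}=(1+\frac1{10}|\mathbf x|^2\partial_t^2)\,\mathbf x\cdot\mathbf e(t)$ into (3) and write the linear term as $\int\mathbf D\cdot\mathbf e\,dt$. This gives

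$$
\begin{aligned}
\mathbf D={}&-\eta mr\,\mathbf n\left\{q_A\left[1-\left(X_B+\tfrac35X_B^2\right)v^2\right]-(A\leftrightarrow B)\right\}\\
&+\frac{\mathbf n}{r^2}\left\{\Lambda_A\left[1-\left(1+2X_B+\tfrac45X_B^2\right)v^2\right]-(A\leftrightarrow B)\right\}.
\end{aligned}\tag{7}
$$

The leading induced dipole is proportional to $\Lambda_A-\Lambda_B$, whereas the quantity $\bar\zeta$ of [1] contains the sum. Symmetry requires the difference: a binary of identical bodies is invariant under a rotation by $\pi$ about its axis, so it has no in-plane dipole.

The quadrupole couples as $\frac12I^{ij}\partial_i\partial_j\varphi_{\rm rad}$ and is

$$
I^{ij}=\left[-\eta mr^2(S_+-\delta_mS_-)+\frac2r(\Lambda_+-\delta_m\Lambda_-)\right]n^{\langle ij\rangle}.\tag{8}
$$

### B. Energy fluxes

The scalar flux is $\frac13|\ddot{\mathbf D}|^2+\frac1{30}\dddot I^{ij}\dddot I^{ij}$. Its $\lambda$-independent part reproduces the order-$q^2$ terms of the flux in [1]. Its tidal part is

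$$
\begin{aligned}
\mathcal F_S^{\rm tid}={}&-\frac{8\eta v^{14}}{3m^4}\left\{S_-\Lambda_-+v^2\left[\left(\tfrac{16}{15}\eta-\tfrac{11}5\right)S_-\Lambda_-+\tfrac45\delta_mS_+\Lambda_-+\tfrac75\delta_mS_-\Lambda_+\right]\right\}\\
&-\frac{64\eta v^{16}}{15m^4}(S_+-\delta_mS_-)(\Lambda_+-\delta_m\Lambda_-).
\end{aligned}\tag{9}
$$

At this order, tides affect the tensor flux only through the radius (5):

$$
\mathcal F_T=\frac{32}5\eta^2v^{10}\left[1-\left(\frac{1247}{336}+\frac{35}{12}\eta\right)v^2+\frac83\zeta v^6\right].\tag{10}
$$

### C. Phase evolution in the Fourier domain

We consider the quadrupole-driven regime, $S_-^2\ll v^2$. The stationary-phase condition is $d^2\Psi/d\omega^2=-2(dE/d\omega)/\mathcal F$, and the Newtonian phase is $3/(128\eta v^5)$. A relative correction $\epsilon v^{2n}$ to $(dE/d\omega)/\mathcal F$ produces a relative correction $40\epsilon v^{2n}/[(2n-5)(2n-8)]$ to this phase. Equations (5), (9) and (10) then give

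$$
\begin{aligned}
\Psi_{\rm tid}=\frac3{128\eta^2m^4v^5}\bigg\{\frac{25}6S_-\Lambda_-v^4-20v^6\bigg[&\left(\frac{23287}{2016}+\frac5{36}\eta\right)S_-\Lambda_-+9\delta_mS_+\Lambda_-\\
&-\frac{113}{12}\delta_mS_-\Lambda_+-\frac{26}3S_+\Lambda_+\bigg]\bigg\}.
\end{aligned}\tag{11}
$$

## V. Determining the skeleton parameters

We now consider one BH, with mass $M$, sensitivity $q$ and Love number $\lambda$.

### A. Static action and equilibrium configuration

Let $N=e^U$ be the lapse of a static metric, and let $D_i$ and $G_{ij}$ be the covariant derivative and Einstein tensor of its spatial slices. Then $\mathcal G=8G^{ij}D_iD_jN/N$. Up to boundary terms, (1) becomes

$$
S=\frac1{16\pi}\int dt\,dV\left[N\,{}^{(3)}\mathcal R-2N(D\varphi)^2-8G^{ij}D_iF\,D_jN\right].\tag{12}
$$

We treat the background and its dipolar perturbation together, writing

$$
\begin{gathered}
ds^2=-N(x)^2dt^2+\frac{dx^2}{w^2}+R(x)^2\,\Omega_{IJ}(d\theta^I+\beta^Idx)(d\theta^J+\beta^Jdx),\\
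w=N(1+aY),\qquad \beta^I=h\,b\,\Omega^{IJ}\partial_JY,\qquad \varphi=\bar\varphi(x)+\chi Y .
\end{gathered}\tag{13}
$$

Here $\Omega_{IJ}$ is the unit sphere metric, $Y=\cos\theta$ and $h=R'/R$. From now on a prime denotes $d/dx$. The functions $a,b,\chi$ of $x$ are the perturbations.

The shift $\beta^I$ is a conformal Killing vector of the sphere. The surfaces of constant $x$ therefore have extrinsic curvature equal to $k=wh(1+bY)$ times their metric. With $n^i$ their unit normal, the Gauss-Codazzi relations read

$$
{}^{(3)}\mathcal R=\frac2{R^2}+2k^2-2D_i(2kn^i-n^jD_jn^i),\qquad G_{nn}=k^2-\frac1{R^2},\qquad G_{nI}=-\partial_Ik .
$$

Let $\partial_\perp=\partial_x-\beta^I\partial_I$, and contract angular gradients with $\Omega^{IJ}$. The integrand of (12), with measure $dx\,d\Omega$, becomes

$$
\begin{aligned}
\mathcal L={}&\frac{2N}w\left(1+R^2k^2-\partial\varphi\cdot\partial\varphi\right)+4R^2N'k-2NR^2w(\partial_\perp\varphi)^2\\
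&-8N'\left[(R^2k^2-1)\,w\,\partial_\perp F-\partial k\cdot\partial F\right].
\end{aligned}\tag{14}
$$

We use the background abbreviations

$$
\Delta=N^2R^2,\quad W=N^2R'^2,\quad \kappa=NN',\quad \Gamma=\kappa(1-W),\quad j=\Delta\bar\varphi',\quad F_n=\alpha f^{(n)}(\bar\varphi).
$$

Varying (14) in spherical symmetry and then setting $w=N$ gives the following equations, not all independent:

$$
\begin{aligned}
j'&=2F_1\Gamma', &&\text{(15a)}\\
1&=W+2\kappa RR'-\Delta\bar\varphi'^2-4\kappa(3W-1)F', &&\text{(15b)}\\
RR''&=-R^2\bar\varphi'^2-2(1-W)F''+4N^2R'R''F', &&\text{(15c)}\\
\Delta''&=2+8(\kappa N^2RR'F')'+8\kappa(2W-1)F', &&\text{(15d)}\\
(\Delta U')'&=\left[2N^2F'(1-W+2\kappa RR')\right]'-4\Gamma F'. &&\text{(15e)}
\end{aligned}
$$

At large $x$ we have $U\simeq-M/x$ and $\bar\varphi\simeq\varphi_0-qM/x$. We fix the origin of $x$ by requiring $\Delta'-2x\to0$. Equations (15) then imply

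$$
\begin{gathered}
\Delta=x^2-M^2(1+q^2)+O(x^{-2}),\\
j=qM+\frac{4\alpha f_1M^2}{x^3}+O(x^{-4}),\qquad
\Delta U'=M+\frac{8\alpha f_1qM^2}{x^3}+O(x^{-4}).
\end{gathered}\tag{16}
$$

Taking the ratio of the last two expressions gives

$$
\frac{\bar\varphi'}{U'}=q+\frac\sigma{x^3}+O(x^{-4}),\qquad \sigma=4\alpha f_1M(1-2q^2).\tag{17}
$$

### B. Master equation for dipolar perturbations

A static even-parity dipolar perturbation has no trace-free angular part. When $N'\neq0$, the two gauge functions remove $\delta g_{tt}$ and $\delta g_{IJ}$ algebraically. Thus (13) is general, and since the gauge is completely fixed, it may be imposed in the action [23]. In an arbitrary gauge,

$$
\chi Y=\delta\varphi-\frac{\bar\varphi'}{U'}\,\delta U ,\tag{18}
$$

which is gauge invariant.

We expand (14) to second order and integrate over the sphere, using $\langle Y^2\rangle=\frac13$ and $\langle\partial Y\cdot\partial Y\rangle=\frac23$. Up to a total derivative, the result is $-\frac{8\pi}3L_2$, with

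$$
L_2=\Delta\chi'^2+2(1+\Gamma'F_2)\chi^2-\mathcal Aa^2-2\mathcal Bab-\mathcal Cb^2+2aJ_a+2bJ_b .\tag{19}
$$

Writing $\Phi=F_1\chi$, the coefficients are

$$
\begin{gathered}
\mathcal A=1-12\kappa WF',\qquad \mathcal B=W+\kappa RR'-12\kappa WF',\qquad \mathcal C=W(1-4\kappa F'),\\
J_a=j\chi'+2\kappa\left[(3W-1)\Phi'-2h\Phi\right],\qquad J_b=-2hj\chi+4\kappa W(\Phi'-h\Phi).
\end{gathered}\tag{20}
$$

The metric perturbations appear without derivatives and obey $\mathcal Aa+\mathcal Bb=J_a$ and $\mathcal Ba+\mathcal Cb=J_b$. Eliminating them gives $L_2=\Delta\chi'^2+2(1+\Gamma'F_2)\chi^2-\mathcal Q$, where

$$
\mathcal Q=\frac{\mathcal CJ_a^2-2\mathcal BJ_aJ_b+\mathcal AJ_b^2}{\mathcal D}\equiv Q_2\chi'^2+2Q_1\chi\chi'+Q_0\chi^2 .\tag{21}
$$

By (15b), the denominator is

$$
\mathcal D=\mathcal B^2-\mathcal A\mathcal C=\kappa^2\left[(RR')^2-24WRR'F'+96W^2F'^2\right]+W\Delta\bar\varphi'^2 .
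$$

The full dipolar problem therefore reduces to

$$
(P\chi')'=V\chi,\qquad P=\Delta-Q_2,\qquad V=2+2\Gamma'F_2-Q_0+Q_1' .\tag{22}
$$

No expansion in $\alpha$ has been made. We assume that $N'$, $R'$, $\mathcal D$ and $P$ are positive outside the horizon $x_H$, and that $P$ has a simple zero there. We also assume that (22) has no solution that is both regular at $x_H$ and decaying at infinity. All of this holds at small coupling.

Regularity at $x_H$ selects one solution up to normalization. Since $\mathcal C=J_b=0$ there, this solution has $a(x_H)=0$. The perturbed horizon is thus regular and has uniform surface gravity. At infinity, (16) gives $P\simeq x^2/(1+q^2)$.

### C. Matching to the skeletonized action

We next compute the same quantity $\chi$ in the theory defined by (1) and (3). A static worldline requires $\partial_i(U+q\varphi)=0$, so the applied fields are

$$
\delta\varphi=\mathcal Ez,\qquad \delta U=-q\mathcal Ez .\tag{23}
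$$

Consider $\psi=\delta\varphi-q\,\delta U$. In the skeletonized theory the solution is a power series in $M$, $\alpha$ and $\lambda$, with $q$ an independent dimensionless parameter. By dimensional analysis, the coefficient of $\mathcal E/x^2$ in $\psi$ can contain only terms proportional to $\alpha M$, $M^3$ or $\lambda$. We examine each in turn.

*Terms containing $\alpha$.* Every GB term in the field equations is a product of two factors, each of which is a curvature or $\nabla_\mu\nabla_\nu F$. At $M=0$, and to linear order in $\mathcal E$, both kinds of factor vanish for the fields (23). The GB terms therefore start at order $\alpha M^2$, and they first affect $\psi$ at order $x^{-3}$.

*Terms containing only $M$.* Set $\alpha=\lambda=0$, work in $d$ spatial dimensions, and write $ds^2=-e^{2U}dt^2+e^{-2U/(d-2)}\gamma_{ij}dx^idx^j$. Both $U$ and $\varphi$ obey a Poisson equation on $\gamma$ with a point source. The ratio of the two sources is a constant $q_d$, which tends to $q$ as $d\to3$. Higher derivatives of $m(\varphi)$ do not enter, because a dipolar perturbation vanishes on the worldline.

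It follows that $\varphi-q_dU$ has no source and is constant on the background. Its perturbation is therefore gauge invariant, and it is harmonic on the background metric

$$
\gamma=\frac{d\rho^2}{1+m_d^2/\rho^{2d-4}}+\rho^2d\Omega_{d-1}^2,\qquad m_d\propto M,\qquad m_3^2=M^2(1+q^2).
$$

The perturbative solution is $Y\rho\sum_na_n(m_d^2/\rho^{2d-4})^n$, which contains only even powers of $M$. The recursion for $a_n$, $n\ge1$, divides by $2n(d-2)[2n(d-2)-d]$. This does not vanish at $d=3$, so the limit has no poles. At $d=3$ the series sums to $Y\sqrt{\rho^2+m_3^2}=Yx$, with no $x^{-2}$ term.

*The term containing $\lambda$.* At the required order this is a flat-space calculation. Equation (3) gives $\nabla^2\varphi=4\pi\lambda\mathcal E\,\partial_z\delta^3(\mathbf x)$, so $\delta\varphi$ gains the term $\lambda\mathcal EY/x^2$. The direct source of $U$ from this operator is quadratic in $\mathcal E$.

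Collecting the three results,

$$
\psi=\mathcal EY\left[(1+q^2)\,x+\frac\lambda{x^2}+O(x^{-3})\right].\tag{24}
$$

By (17) and (18), $\chi Y=\psi-\sigma\,\delta U/x^3+O(x^{-3})$. The difference between $\chi Y$ and $\psi$ matters, because $\delta U$ grows linearly. Using (23),

$$
\chi=\mathcal E\left[(1+q^2)\,x+\frac{\lambda+q\sigma}{x^2}+O(x^{-3})\right].\tag{25}
$$

As $\mathcal E$ and $\lambda\mathcal E$ vary, (25) spans both asymptotic solutions of (22). The horizon-regular solution can therefore be normalized as

$$
\chi=x+\frac K{x^2}+O(x^{-3}).\tag{26}
$$

It is convenient to express $K$ as an integral. Define

$$
\Sigma=xV-P'=\underbrace{2x-\Delta'}_{\Sigma^\Delta}+\underbrace{2x\Gamma'F_2}_{\Sigma^F}+\underbrace{Q_2'+x(Q_1'-Q_0)}_{\Sigma^Q}.\tag{27}
$$

Equation (22) implies $[P(x\chi'-\chi)]'=\Sigma\chi$. The bracket vanishes at $x_H$ and tends to $-3K/(1+q^2)$ at infinity. Comparing (25) with (26) gives

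$$
\boxed{\;\lambda=(1+q^2)K-q\sigma=-\frac{(1+q^2)^2}3\int_{x_H}^\infty\Sigma\,\chi\,dx-4\alpha f_1Mq\,(1-2q^2).\;}\tag{28}
$$

This formula holds at finite coupling and finite charge.

### D. Love number in the small-coupling expansion

Set $r_S=1$ and $u=1/(x+\frac12)$, so that $d/dx=-u^2\partial_u$. For the Schwarzschild metric,

$$
N^2=W=1-u,\qquad h=u,\qquad \kappa=u^2/2,\qquad \Gamma=u^3/2 .
$$

Metric corrections start at $O(\hat\alpha^2)$. The regular solution of (15a) is $\bar\varphi=\varphi_0+c_1p+c_1c_2p_2+O(\hat\alpha^3)$, with

$$
p=u+\frac{u^2}2+\frac{u^3}3,\qquad p_2=\frac{73}{60}\left(p+\frac{u^4}4\right)+\frac{7u^5}{75}+\frac{u^6}{36}.\tag{29}
$$

Hence $q=-2c_1(1+\frac{73}{60}c_2)+O(\hat\alpha^3)$, in agreement with [5].

Both $J_a$ and $J_b$ are $O(\hat\alpha)$. Through third order we may therefore use the Schwarzschild metric in (20) and (21). The quadratic form then factorizes as $\mathcal Q=4\mathcal X\mathcal Z/u^2$, with

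$$
\begin{aligned}
\mathcal X&=j(\chi'+2u\chi)-u^3(\Phi'+2u\Phi)\equiv\mathcal X_1\chi'+\mathcal X_0\chi,\\
\mathcal Z&=j\left[(1-u)\chi'+2u\chi\right]-3u^3(1-u)\Phi'\equiv\mathcal Z_1\chi'+\mathcal Z_0\chi .
\end{aligned}\tag{30}
$$

Evaluating $\mathcal X$ and $\mathcal Z$ on $\chi=x$, and integrating (15d) once, we obtain through third order

$$
\begin{aligned}
\Sigma^Q&=\left[\frac2{u^2}(\mathcal X_1\mathcal Z+\mathcal Z_1\mathcal X)\right]'-\frac2{u^2}(\mathcal X_0\mathcal Z+\mathcal Z_0\mathcal X),\\
\Sigma^\Delta&=4u^3(1-u)\,\partial_uF-4\int_0^us^2(1-2s)\,\partial_sF\,ds .
\end{aligned}\tag{31}
$$

At lowest order $j=-c_1(1-u^3)$, $\mathcal X=-c_1(3-u)$ and $\mathcal Z=-c_1(3-2u-u^4)$. The first two orders of $\Sigma$ are then

$$
\begin{aligned}
\Sigma_1&=-3c_2u^4x,\\
\Sigma_2&=-3c_1c_3\,u^4xp+c_1^2\left(36u^3-12u^4\right)+c_1^2\left(\tfrac83u^3+u^4+\tfrac45u^5-\tfrac83u^6\right).
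\end{aligned}\tag{32}
$$

The three terms of $\Sigma_2$ come from $\Sigma^F$, $\Sigma^Q$ and $\Sigma^\Delta$, in that order.

Write $\chi=x+\chi_1+\chi_2+\dots$, and let $\mathcal H_0\chi=-(\Delta\chi')'+2\chi$ on the Schwarzschild background. This operator acts as $\mathcal H_0u^n=n^2u^{n+1}-(n-2)(n+1)u^n$. The regular, decaying solution of $\mathcal H_0\chi_1=-\Sigma_1$ is

$$
\chi_1=c_2\left(\tfrac7{12}u^2-\tfrac16u^3\right),\tag{33}
$$

as found in [1]. Using $\int_{1/2}^\infty x\,u^n\,dx=n/[2(n-1)(n-2)]$, we obtain

$$
\int\Sigma\chi\,dx=-\frac74c_2-\frac{49}{240}c_2^2-\frac{47}{48}c_1c_3+\left(23+\frac{21}{10}\right)c_1^2+O(\hat\alpha^3).\tag{34}
$$

Since $-q\sigma=4c_1^2+O(\hat\alpha^3)$, the coefficient of $c_1^2$ in $\lambda$ is

$$
-\frac{23}3-\frac7{10}+4=-\frac{131}{30}.\tag{35}
$$

These three contributions come from the perturbed metric, the corrected background and the matching, respectively. Adding the third-order terms derived in Appendix A and restoring units, we arrive at

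$$
\boxed{\begin{aligned}
\frac\lambda{r_S^3}={}&\frac7{12}c_2+\left(\frac{49}{720}c_2^2+\frac{47}{144}c_1c_3-\frac{131}{30}c_1^2\right)\\
&+\left(\frac{71}{2592}c_2^3+\frac{899}{1512}c_1c_2c_3+\frac{28279}{181440}c_1^2c_4-\frac{9179}{840}c_1^2c_2\right)+O(\hat\alpha^4).
\end{aligned}}\tag{36}
$$

The first term is the result of [1]. Equation (36) holds for every $\varphi_0$. Together with $dM/d\varphi_0=qM$, it therefore also determines the scalar derivatives of $\lambda$ that enter at higher orders [9,11,12].

## VI. Results and case studies

### A. Dilatonic coupling

For $f=e^{2\varphi}/4$ and $\varphi_0=0$, Eq. (36) becomes

$$
\lambda=\frac76M\alpha\left[1-\frac{251}{210}\hat\alpha-\frac{13131}{3920}\hat\alpha^2+O(\hat\alpha^3)\right].\tag{37}
$$

At $\hat\alpha=0.1$ the two corrections lower $\lambda$ by about 12% and 3%. A calculation on a fixed Schwarzschild metric would miss the $c_1^2$ term in (36). It would give $+\frac{71}{105}\hat\alpha$ for the first correction, which has the wrong sign.

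### B. Cancellation of the induced dipoles

The second-order part of $\lambda_A$ scales as $1/m_A$, and the leading charge $q_Bm_B=-\alpha f_1/(2m_B)$ scales as $1/m_B$. Their product is symmetric in $A$ and $B$, so it drops out of $\Lambda_-$. For any coupling function,

$$
\Lambda_-=-\frac7{24}\alpha^2f_1f_2\,\frac{\delta_m}\eta\left[1+\frac{73}{240}\frac{\alpha f_2}{m^2}\frac{1-2\eta}{\eta^2}\right]+O(\alpha^4).\tag{38}
$$

Through this order, the 2PN term in (11) is present only if $f_2\neq0$ and the masses differ. The second-order Love number does contribute to $\Lambda_+$, and hence to the binding energy and the 3PN phase.

### C. Shift-symmetric coupling

For linear $f$, the Love number is even in $\alpha$, and

$$
\lambda=-\frac{131}{60}\frac{\alpha^2f_1^2}M+O(\alpha^4)=-\frac{131}{15}q^2M^3+O(q^4).\tag{39}
$$

The induced dipole opposes the applied gradient, and the tidal force between the BHs is repulsive. At leading order, $\Lambda_-=0$ and

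$$
\begin{gathered}
\Lambda_+=\frac{131}{120}\frac{(\alpha f_1)^3}{\eta m^2},\qquad \zeta=-\frac{131}{240}\frac{(\alpha f_1)^4}{\eta^3m^8},\\
S_+=-\frac{\alpha f_1(1-2\eta)}{4\eta^2m^2},\qquad S_-=\frac{\alpha f_1\delta_m}{4\eta^2m^2}.
\end{gathered}\tag{40}
$$

In this theory $dq/d\varphi=O(\alpha^2)$ and $d\lambda/d\varphi=O(\alpha^3)$. The terms with additional scalar couplings dropped in Sec. III are therefore $O(\alpha^6)$. Substituting (40) into (11) gives the complete leading adiabatic dipolar tidal phase,

$$
\boxed{\;\Psi_{\rm tid}=\frac3{128\eta v^5}\;\frac{131}{288}\,\frac{(\alpha f_1)^4}{\eta^4m^8}\,(9-244\eta)\,v^6 .\;}\tag{41}
$$

This term changes sign at $\eta=9/244$. It survives for equal masses, where dipole radiation is absent, and its size relative to the Newtonian phase is then $-\frac{3406}9q^4v^6$. Being quartic in the charges, it is small for weakly coupled BHs.

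## VII. Conclusion

We determined the dipolar scalar Love number of nonspinning sGB BHs with the metric response included. Equations (22) and (28) reduce the problem at finite coupling to one ordinary differential equation and an explicit matching formula. Their expansion (36) extends the result of [1] by two orders for every coupling function. It also gives the first nonzero value in the shift-symmetric theory, and with it the leading tidal phase (41).

Our explicit values are perturbative in $\hat\alpha$. Values near the maximal coupling would require integrating (22) numerically. The phase formulas contain only the adiabatic dipolar tide, so a full 3PN waveform also needs the point-particle and horizon-absorption terms. Spin and frequency-dependent responses remain to be treated.

## Appendix A: Third-order terms

We use the units of Sec. V D.

**Background.** Equation (29) gives

$$
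\begin{gathered}
F-F(\varphi_0)=c_1^2p+c_1^2c_2\left(p_2+\tfrac12p^2\right),\qquad F_1=c_1+c_1c_2p,\\
F_2=c_2+c_1c_3p+c_1c_2c_3p_2+\tfrac12c_1^2c_4p^2,\\
j=-c_1(1-u^3)+c_1c_2\left(-\tfrac{73}{60}+\tfrac34u^4+\tfrac3{10}u^5+\tfrac16u^6\right).
\end{gathered}\tag{A1}
$$

Integrating (15c) and (15d) at second order gives

$$
\begin{aligned}
R&=\frac1u-c_1^2\left(\tfrac12u+\tfrac13u^2+\tfrac7{12}u^3+\tfrac25u^4+\tfrac3{10}u^5\right),\\
\Delta&=\frac{1-u}{u^2}-c_1^2\left(1-\tfrac43u^2-\tfrac13u^3-\tfrac15u^4+\tfrac8{15}u^5\right).
\end{aligned}\tag{A2}
$$

The horizon lies at $u_H=1+c_1^2/3$, and

$$
2\Gamma=u^3+c_1^2\left(-u^4+u^5-\tfrac{34}3u^6+\tfrac12u^7+\tfrac15u^8+\tfrac{181}{15}u^9\right).\tag{A3}
$$

**Eliminating $\chi_2$.** The second-order equation is $\mathcal H_0\chi_2=-\Sigma_2+3c_2u^4\chi_1$. The operator $\mathcal H_0$ is symmetric on regular decaying functions, so

$$
\int\Sigma_1\chi_2\,dx=-\int\chi_1\mathcal H_0\chi_2\,dx=\int\left(\Sigma_2\chi_1-3c_2u^4\chi_1^2\right)dx .
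$$

It follows that

$$
\int\Sigma\chi\,dx=\int_{x_H}^\infty x\Sigma\,dx+\int_{1/2}^\infty\left[(\Sigma_1+2\Sigma_2)\chi_1-3c_2u^4\chi_1^2\right]dx+O(\hat\alpha^4).\tag{A4}
$$

**Terms without backreaction.** Write $\chi_1=c_2y$. The third-order coefficients in $\lambda$ that involve only the Schwarzschild metric are

$$
\begin{aligned}
c_2^3:&\quad\int_0^1u^2y^2\,du=\frac{71}{2592},\\
c_1^2c_4:&\quad\frac12\int_0^1\left(1-\frac u2\right)^2p^2\,du=\frac{28279}{181440},\\
c_1c_2c_3:&\quad\int_0^1\left(1-\frac u2\right)^2p_2\,du+2\int_0^1u\left(1-\frac u2\right)p\,y\,du=\frac{2407}{5670}+\frac{551}{3240}=\frac{899}{1512}.
\end{aligned}\tag{A5}
$$

**The term $c_1^2c_2$.** There are four contributions to (A4).

1. *From $\Sigma^Q$.* On $\chi=x$, Eqs. (30) and (A1) give

$$
\begin{aligned}
\mathcal X/c_1&=-\left(1+\tfrac{73}{60}c_2\right)(3-u)+c_2\left(\tfrac14u^4+\tfrac3{20}u^5+\tfrac15u^6-\tfrac13u^7\right),\\
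\mathcal Z/c_1&=-\left(1+\tfrac{73}{60}c_2\right)(3-2u-u^4)+c_2\left(\tfrac{31}{30}u^4-\tfrac35u^5+\tfrac25u^6-\tfrac73u^7+\tfrac32u^8\right).
\end{aligned}
$$

   By (31), the coefficient of $c_1^2c_2$ in $\Sigma^Q$ is

$$
\tfrac{319}5u^3+\tfrac{37}5u^4+8u^5-32u^6+23u^7+\tfrac{11}5u^8-\tfrac{72}5u^9+12u^{10}.\tag{A6}
$$

   Its integral against $x\,dx$ is $5224/105$.

2. *From $\Sigma^\Delta$.* Exchanging the order of integration in (31) and integrating by parts gives $\int x\Sigma^\Delta dx=4\int_0^1u\,[F-F(\varphi_0)]\,du$. We have $\int_0^1up_2\,du=113/160$ and $\int_0^1up^2du=93/140$. The contribution is $1163/280$.

3. *From $\Sigma^F$.* The relevant integral is $-c_2\int_0^{u_H}x^2\,\partial_u(2\Gamma)\,du$. The correction in (A3) contributes $503/420$, and the shift of the horizon contributes $-1/4$. The total is $199/210$.

4. *From $2\Sigma_2\chi_1$.* This gives $2\int_0^1\left(\frac{116}3u-11u^2+\frac45u^3-\frac83u^4\right)y\,du=457/70$.

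The four contributions sum to $17187/280$. In (28), the prefactor $(1+q^2)^2$ acting on the first-order term adds $14/3$, and $-q\sigma$ adds $73/15$. The coefficient of $c_1^2c_2$ in $\lambda$ is therefore

$$
-\frac{5729}{280}+\frac{14}3+\frac{73}{15}=-\frac{9179}{840}.\tag{A7}
$$

## Appendix B: Consistency checks

**Einstein-scalar limit.** For constant $F$ and arbitrary $q$, we have $j=qM$, $\mathcal B=hx$ and $\mathcal D=(1+q^2)M^2h^2$. Equation (21) becomes

$$
\mathcal Q=\frac{q^2}{1+q^2}\left(\Delta\chi'^2+4x\chi\chi'+4\chi^2\right).
$$

Thus (22) reduces to $(\Delta\chi')'=2\chi$. This is the Laplace equation on $\gamma$, found independently in Sec. V C.

**Hamiltonian constraint.** Our gauge does not vary the lapse, so its equation,

$$
{}^{(3)}\mathcal R-2(D\varphi)^2+8G^{ij}D_iD_jF=0,
$$

provides a test of (20). At first order in $\hat\alpha$, the algebraic equations for $a$ and $b$ give

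$$
a=c_1\left(\frac{12}{u^2}-\frac{12}u+2-2u^2\right),\qquad b=c_1\left(-\frac{12}{u^2}+\frac6u+2u^2\right).
$$

The perturbations of the three terms in the constraint are $c_1Y$ times $12u^5-4u^2$, $4u^2-4u^5$ and $-8u^5$, respectively. They sum to zero.

**Absence of logarithms.** A term proportional to $u^2$ in $\Sigma$ would produce $x^{-2}\ln x$ in $\chi$, contradicting (25). Such terms occur in both parts of $\Sigma^Q$ in (31). They cancel at second and third order, as (32) and (A6) show.

## References

[1] I. van Gemeren, B. Shiralilou and T. Hinderer, arXiv:2302.08480.

[2] P. Kanti, N. E. Mavromatos, J. Rizos, K. Tamvakis and E. Winstanley, Phys. Rev. D **54**, 5049 (1996).

[3] T. P. Sotiriou and S.-Y. Zhou, Phys. Rev. Lett. **112**, 251102 (2014).

[4] K. Yagi, L. C. Stein, N. Yunes and T. Tanaka, Phys. Rev. D **85**, 064022 (2012).

[5] F.-L. Julié and E. Berti, Phys. Rev. D **100**, 104061 (2019).

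[6] B. Shiralilou, T. Hinderer, S. M. Nissanke, N. Ortiz and H. Witek, Class. Quantum Grav. **39**, 035002 (2022).

[7] T. Damour and G. Esposito-Farèse, Phys. Rev. D **58**, 042001 (1998).

[8] L. Bernard, arXiv:1906.10735.

[9] L. Bernard, E. Dones and S. Mougiakakos, arXiv:2310.19679.

[10] G. Creci, I. van Gemeren, T. Hinderer and J. Steinhoff, arXiv:2412.06620.

[11] E. Dones and L. Bernard, arXiv:2507.07676.

[12] Z. Liu and H. Wang, arXiv:2611.30762.

[13] L. Hui, A. Joyce, R. Penco, L. Santoni and A. R. Solomon, arXiv:2105.01069, Appendix G.

[14] G. Creci, T. Hinderer and J. Steinhoff, arXiv:2308.11323.

[15] R. F. Diedrichs, S. Tsujikawa and K. Yagi, arXiv:2501.07998.

[16] L. Wang, L. Lehner, M. Micol and R. Sturani, arXiv:2604.04259.

[17] W. Israel, Phys. Rev. **164**, 1776 (1967).

[18] B. Kol and M. Smolkin, arXiv:1110.3764.

[19] H. A. Buchdahl, Phys. Rev. **115**, 1325 (1959); A. I. Janis, E. T. Newman and J. Winicour, Phys. Rev. Lett. **20**, 878 (1968).

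[20] T. Kobayashi, H. Motohashi and T. Suyama, Phys. Rev. D **89**, 084042 (2014).

[21] *Quasinormal modes of nonlinearly scalarized black holes in Einstein-scalar-Gauss-Bonnet gravity*, arXiv:2612.28479.

[22] L. Blanchet, Living Rev. Relativ. **17**, 2 (2014).

[23] H. Motohashi, T. Suyama and K. Takahashi, Phys. Rev. D **94**, 124021 (2016).
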